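\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}

\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Large-Scale Lipschitz Estimate\\
for Periodic High-Contrast Elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Z.~Shen's large-scale Lipschitz estimate for systems of
elasticity with periodic inclusions, uniform in the contrast $\delta^2$ for
$0\le \delta\le \infty$. A cut-off function that is constant on each inclusion
yields the Caccioppoli inequality for all $\delta$ at once. The Lipschitz estimate then
follows by induction on the scale, by comparing a solution with a single lattice
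translate of itself. No correctors, convergence rates, higher-order differences,
or discrete Sobolev inequalities are needed.

\medskip

\noindent{\it MR (2020) Subject Classification}: 35B27; 74Q05.
\end{abstract}

\section{Introduction}\label{section-1}

The subject of this paper is the interior regularity, at large scales, of an elastic medium with
periodic inclusions of arbitrary stiffness.
Let $d\ge 2$ and let $\omega\subset\R^d$ be a nonempty connected open set, invariant under
translations by $\Z^d$. We suppose that $\R^d\setminus\omega=\cup_k \overline{F}_k$, where the
inclusions $F_k$ are bounded Lipschitz domains with connected boundaries, and that
\begin{equation}\label{dis}
\inf_{k\neq \ell}\operatorname{dist}(F_k,F_\ell)>0 .
\end{equation}
Only finitely many inclusions meet the unit cube, so the $F_k$ are lattice translates of finitely many
domains. We may therefore fix $L>0$ such that
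\begin{equation}\label{size}
\sup_{x,y\in F_k}|x-y|_\infty< L/2 \quad\text{ for every } k,
\end{equation}
where $|x|_\infty=\max_j|x_j|$. Put $F=\cup_kF_k$, and for $0<\delta<\infty$ consider
\begin{equation}\label{op}
\mathcal{L}_\delta=-\operatorname{div}\big((\chi_\omega+\delta^2\chi_F)A\nabla\big).
\end{equation}
The tensor $A=(a_{ij}^{\alpha\beta}(x))$, $1\le i,j,\alpha,\beta\le d$, is real, bounded, measurable and
$\Z^d$-periodic. It is subject to the elasticity condition
\begin{equation}\label{ellipticity}
a_{ij}^{\alpha\beta}=a_{ji}^{\beta\alpha}=a_{\alpha j}^{i\beta},
\qquad
\kappa_1|\xi|^2\le a_{ij}^{\alpha\beta}\xi_i^\alpha\xi_j^\beta\le\kappa_2|\xi|^2
\quad\text{ whenever } \xi=\xi^T,
\end{equation}
with $\kappa_1,\kappa_2>0$. We write $Q_R=(-R/2,R/2)^d$ and $Du=(\nabla u+(\nabla u)^T)/2$.

For $\delta=1$, Lipschitz estimates go back to M.~Avellaneda and F.~Lin \cite{AL}, who argued by
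compactness. B.~Russell \cite{Russell} treated perforated media ($\delta=0$) by way of convergence rates,
following the scheme of S.~Armstrong and C.~Smart \cite{AS}.
The estimate for the whole range $0\le\delta\le\infty$ is due to Z.~Shen \cite{Shen}, where the reader will also find
an account of the work of Russell and of L.-M.~Yeh on $0\le\delta<1$.
Later, X.~Fu and W.~Jing \cite{FJ} obtained estimates up to the boundary for strongly elliptic
high-contrast systems, and Y.~Liu and Y.~Du \cite{LD} did so for the traction problem with rigid
inclusions. Both papers use correctors, convergence rates and a Campanato iteration.
For random suspensions of rigid particles, see M.~Duerinckx and A.~Gloria \cite{DG}.

Our purpose is to give a simpler proof of Shen's theorem.

\begin{thm}[{\cite[Theorem 1.1]{Shen}}]\label{main-thm}
Let $\omega$, $L$ and $A$ be as above, and let $0\le\delta\le\infty$.
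If $R\ge L+1$ and $u\in H^1(Q_R;\R^d)$ is a weak solution of $\mathcal{L}_\delta(u)=0$ in $Q_R$, then
\begin{align}
\sup_{1\le r\le R-L}\left(\fint_{Q_r}|\nabla u|^2\right)^{1/2}
&\le C\left(\fint_{Q_R\cap\omega}|\nabla u|^2\right)^{1/2},\label{Lip}\\
\sup_{1\le r\le R-L}\left(\fint_{Q_r}|Du|^2\right)^{1/2}
&\le C\left(\fint_{Q_R\cap\omega}|Du|^2\right)^{1/2}.\label{Lip-D}
\end{align}
The constant $C$ depends only on $d$, $\kappa_1$, $\kappa_2$, $\omega$ and $L$.
\end{thm}

The statement in \cite{Shen}, with $R\ge4$ and $1\le r\le R-3$, is the case $L=3$.
Indeed, that paper works under the normalization that every inclusion meeting $Q_r$ lies,
together with a neighborhood, in $Q_{r+3}$ \cite[Remark 2.4]{Shen}.
Translating an inclusion far along each coordinate axis shows that this is equivalent to
\eqref{size} with $L=3$. We keep $L$ as a parameter in order to cover inclusions of any size.
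Remark \ref{remark-size} shows that the margin $3$ is not valid without such a normalization.

Weak solutions are understood as in \cite{Shen}. For $0\le\delta<\infty$, a function $u\in H^1(\Omega;\R^d)$ is a weak solution
of $\mathcal{L}_\delta(u)=0$ in $\Omega$ if
\begin{equation}\label{weak}
\int_{\Omega\cap\omega}A\nabla u\cdot\nabla v\,dx
+\delta^2\int_{\Omega\cap F}A\nabla u\cdot\nabla v\,dx=0
\end{equation}
for all $v\in H^1_0(\Omega;\R^d)$. When $\delta=0$ (soft inclusions), one also requires that
$\operatorname{div}(A\nabla u)=0$ in $\Omega\cap F$.
When $\delta=\infty$ (stiff inclusions), the requirements are that $Du=0$ in $\Omega\cap F$ and that
\begin{equation}\label{weak-inf}
\int_{\Omega\cap\omega}A\nabla u\cdot\nabla v\,dx=0
\end{equation}
for all $v\in H^1_0(\Omega;\R^d)$ with $Dv=0$ in $\Omega\cap F$.

Let us explain the approach, which has two steps. The first is the Caccioppoli inequality
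\begin{equation}\label{Ca-0}
\int_{Q_R}|\nabla u|^2\,dx\le\frac{C}{R^2}\int_{Q_{2R}}|u|^2\,dx
\end{equation}
for large $R$, with $C$ independent of $\delta\in[0,\infty]$.
In \cite{Shen} this is proved for $\delta\le1$ and left open for $\delta>1$, where a weaker substitute is
derived by correcting the test function near each inclusion and iterating.
We obtain \eqref{Ca-0} from the usual test function $\varphi^2u$, with $\varphi$ constant on each
inclusion. The only term containing $\delta$ then has a favorable sign and can be discarded.
Such cut-off functions are not new: A.~Gloria \cite{Gloria} used them
in a Caccioppoli argument for a scalar equation with stiff inclusions.

The second step starts from the fact that $w=u(\cdot+z)-u$ is again a solution if $z\in\Z^d$.
Differences of this kind were used by J.~Moser and M.~Struwe \cite{MS} for Liouville theorems,
and by S.~Armstrong, T.~Kuusi and C.~Smart \cite{AKS} for large-scale regularity.
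Following \cite{AKS}, the proof in \cite{Shen} estimates differences of order up to $[d/2]+2$ of
the cell averages of $u$, applies a discrete Sobolev inequality, and then returns to $\nabla u$.
We use a single difference. By the pigeonhole principle, there is a lattice point $z$ with $|z|_\infty\le\theta R$
near which the mean energy of $u$ is at most $C_\theta$ times its mean energy on $Q_R$. By \eqref{Ca-0}, $\nabla w$ is smaller than
$\nabla u$ on average by a factor $C\theta$. For small $\theta$, the Lipschitz estimate for $w$ at scale
$R/4$ therefore implies the same estimate, with the same constant, for $u$ at scale $R$.
This is a lattice version of the familiar device of interpolating and absorbing
(compare \cite{Simon}); we are not aware of an earlier use of it for this problem.

Section \ref{section-2} contains a known estimate for the energy inside the inclusions, with its proof.
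We prove \eqref{Ca-0} in Section \ref{section-3} and Theorem \ref{main-thm} in Section \ref{section-4}.
The only results quoted are the inequalities of Korn and Poincar\'e and the standard extension and trace
theorems for $H^1$. Throughout, $\fint_E$ denotes the average over $E$, and $C$ denotes constants that depend at most on
$d$, $\kappa_1$, $\kappa_2$, $\omega$ and $L$, and never on $\delta$.

\section{Preliminaries}\label{section-2}

Let $\mathcal{R}=\{b+Bx:\ b\in\R^d,\ B^T=-B\}$ be the space of rigid displacements.
For a bounded Lipschitz domain $\Omega$, Korn's inequalities \cite[Chapter I, \S2]{OSY} state that
$\|\nabla h\|_{L^2(\Omega)}\le\sqrt2\,\|Dh\|_{L^2(\Omega)}$ for $h\in H^1_0(\Omega;\R^d)$, and that
\begin{align}
\|\nabla v\|_{L^2(\Omega)}&\le C_\Omega\big(\|Dv\|_{L^2(\Omega)}+\|v\|_{L^2(\Omega)}\big),\label{Korn-1}\\
\inf_{\phi\in\mathcal{R}}\|v-\phi\|_{H^1(\Omega)}&\le C_\Omega\|Dv\|_{L^2(\Omega)}\label{Korn-2}
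\end{align}
for $v\in H^1(\Omega;\R^d)$. Moreover, any such $v$ has an extension $V$ to $\R^d$ with
$\|V\|_{H^1(\R^d)}\le C_\Omega\|v\|_{H^1(\Omega)}$ \cite[Chapter VI, Theorem 5]{Stein}.

By \eqref{ellipticity}, the bilinear form $A\xi\cdot\zeta$ is symmetric and depends only on the symmetric
parts $\xi^s$, $\zeta^s$ of its arguments. Hence
\begin{equation}\label{form}
\kappa_1|\xi^s|^2\le A\xi\cdot\xi
\quad\text{ and }\quad
|A\xi\cdot\zeta|\le\kappa_2|\xi^s|\,|\zeta^s|.
\end{equation}
For each $\delta\in[0,\infty]$, the weak solutions in an open set $\Omega$ thus form a linear space containing
$\mathcal{R}$. They remain weak solutions when restricted to an open subset or translated by a vector in $\Z^d$.
They also satisfy $\operatorname{div}(A\nabla u)=0$ in $\Omega\cap F$; for $\delta=\infty$ this holds because $A\nabla u=0$ there.

For one inclusion in each translation class, choose a smooth domain $\widetilde F_k\supset\overline F_k$
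inside a small neighborhood of $F_k$ (for instance, a component of a regular superlevel set of a cut-off function).
Define the other $\widetilde F_k$ by translation.
If the neighborhoods are small enough, the $\widetilde F_k$ are pairwise disjoint and still satisfy
\eqref{size}, so that
\begin{equation}\label{geo}
\widetilde F_k\cap Q_r\neq\emptyset\quad\Longrightarrow\quad\widetilde F_k\subset Q_{r+L}.
\end{equation}
The collar $G_k=\widetilde F_k\setminus\overline F_k$ is a bounded Lipschitz open subset of $\omega$.
It is connected, because $\widetilde F_k$ and $\partial F_k$ are.
There are finitely many shapes, so all constants attached to these sets are uniform in $k$.

The following estimate is known; see \cite[Lemma 2.3 and Remark 2.4]{Shen}.

\begin{lemma}\label{lemma-fill}
Let $0\le\delta\le\infty$ and $r>0$. If $\mathcal{L}_\delta(u)=0$ in $Q_{r+L}$, then
\begin{equation}\label{fill}
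\int_{Q_r}|\nabla u|^2\,dx\le C\int_{Q_{r+L}\cap\omega}|\nabla u|^2\,dx,
\qquad
\int_{Q_r}|Du|^2\,dx\le C\int_{Q_{r+L}\cap\omega}|Du|^2\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $F_k$ meets $Q_r$, so that $\widetilde F_k\subset Q_{r+L}$.
Given $\phi\in\mathcal{R}$, let $V$ be an extension of $(u-\phi)|_{G_k}$ with
$\|V\|_{H^1(\R^d)}\le C\|u-\phi\|_{H^1(G_k)}$.
The function $h=u-\phi-V\in H^1(\widetilde F_k;\R^d)$ vanishes on $G_k$, so its restriction to $F_k$ is in
$H^1_0(F_k;\R^d)$. Testing the equation $\operatorname{div}(A\nabla(h+V))=0$ in $F_k$ with $h$ and using \eqref{form},
we get $\kappa_1\|Dh\|_{L^2(F_k)}\le\kappa_2\|DV\|_{L^2(F_k)}$. By Korn's inequality for $h$,
$$
\|\nabla(u-\phi)\|_{L^2(F_k)}\le C\|\nabla V\|_{L^2(F_k)}\le C\|u-\phi\|_{H^1(G_k)}.
$$
If $\phi$ is the mean of $u$ on $G_k$, Poincar\'e's inequality gives
$\|\nabla u\|_{L^2(F_k)}\le C\|\nabla u\|_{L^2(G_k)}$.
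Since $|Du|\le|\nabla(u-\phi)|$, taking instead the infimum over $\phi\in\mathcal{R}$ and using \eqref{Korn-2} gives
$\|Du\|_{L^2(F_k)}\le C\|Du\|_{L^2(G_k)}$.
The collars are disjoint subsets of $Q_{r+L}\cap\omega$, so \eqref{fill} follows by squaring and summing over $k$.
\end{proof}

\section{A Caccioppoli inequality for $0\le\delta\le\infty$}\label{section-3}

We begin with the cut-off function.

\begin{lemma}\label{lemma-cut}
For $R\ge6L$ there is $\varphi\in C_0^\infty(Q_{2R})$ such that $\varphi=1$ in $Q_{R+L}$,
$|\nabla\varphi|\le C/R$, and $\nabla\varphi=0$ in $F$.
\end{lemma}

\begin{proof}
Take $\psi\in C_0^\infty(Q_{2R-L})$ with $\psi=1$ in $Q_{R+2L}$ and $|\nabla\psi|\le C/R$.
For each $k$, take a point $x_k\in F_k$ and $\eta_k\in C_0^\infty(\widetilde F_k)$ with $\eta_k=1$ in $F_k$ and
$|\eta_k|+|\nabla\eta_k|\le C$. Set
$$
\varphi=\psi+\sum_k\big(\psi(x_k)-\psi\big)\eta_k .
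$$
Then $\varphi=\psi(x_k)$ in $F_k$. Since $|\psi(x_k)-\psi|\le C/R$ in $\widetilde F_k$, we have
$|\nabla\varphi|\le C/R$. By \eqref{geo}, the $k$-th term of the sum vanishes identically if
$\widetilde F_k\not\subset Q_{2R}$, and also if $\widetilde F_k$ meets $Q_{R+L}$.
This gives the remaining properties.
\end{proof}

\begin{thm}\label{thm-Ca}
Let $0\le\delta\le\infty$ and $R\ge6L$. If $\mathcal{L}_\delta(u)=0$ in $Q_{2R}$, then \eqref{Ca-0} holds.
\end{thm}

\begin{proof}
Let $v=\varphi^2u$, with $\varphi$ from Lemma \ref{lemma-cut}. In $F$ we have $\nabla v=\varphi^2\nabla u$.
Thus, if $\delta<\infty$, the second term in \eqref{weak} is nonnegative.
If $\delta=\infty$, then $Dv=0$ in $F$, and \eqref{weak-inf} applies. In either case,
$$
\int_{Q_{2R}\cap\omega}A\nabla u\cdot\nabla(\varphi^2u)\,dx\le0 .
$$
Expanding the gradient and using \eqref{form}, we find
$$
\kappa_1\int_{Q_{2R}\cap\omega}\varphi^2|Du|^2\,dx
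\le2\kappa_2\int_{Q_{2R}\cap\omega}|\varphi|\,|Du|\,|u|\,|\nabla\varphi|\,dx .
$$
Lemma \ref{lemma-fill} and the Cauchy--Schwarz inequality now give
$$
\int_{Q_R}|Du|^2\,dx\le C\int_{Q_{R+L}\cap\omega}|Du|^2\,dx\le\frac{C}{R^2}\int_{Q_{2R}}|u|^2\,dx .
$$
Finally, \eqref{Korn-1}, rescaled from $Q_1$ to $Q_R$, reads
$\|\nabla u\|_{L^2(Q_R)}\le C\|Du\|_{L^2(Q_R)}+CR^{-1}\|u\|_{L^2(Q_R)}$. This proves \eqref{Ca-0}.
\end{proof}

\section{Large-scale estimates}\label{section-4}

In this section $\delta\in[0,\infty]$ is fixed, and we abbreviate
$$
\|f\|_r=\left(\fint_{Q_r}|f|^2\right)^{1/2}.
$$

\begin{lemma}\label{lemma-shift}
Let $R\ge24L$, $1\le r\le R/4$ and $0<\theta\le1/4$. If $\mathcal{L}_\delta(u)=0$ in $Q_R$, then
there is a weak solution $w$ of $\mathcal{L}_\delta(w)=0$ in $Q_{R/4}$ such that
\begin{equation}\label{shift}
\|\nabla(u+w)\|_r\le(2/\theta)^{d/2}\|\nabla u\|_R
\quad\text{ and }\quad
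\|\nabla w\|_{R/4}\le C_0\theta\|\nabla u\|_R,
\end{equation}
where $C_0\ge2$ depends only on $d$, $\kappa_1$, $\kappa_2$, $\omega$ and $L$.
\end{lemma}

\begin{proof}
There are at least $(\theta R)^d$ points $z\in\Z^d$ with $|z|_\infty\le\theta R$.
The corresponding cubes $z+Q_r$ lie in $Q_R$, and no point belongs to more than $(r+1)^d\le(2r)^d$ of them.
Hence, for at least one such $z$,
$$
\fint_{z+Q_r}|\nabla u|^2\le\frac{2^d}{(\theta R)^d}\int_{Q_R}|\nabla u|^2\,dx .
$$
This is the first inequality in \eqref{shift} for
$$
w(x)=u(x+z)-u(x).
$$
Note that $tz+Q_{R/2}\subset Q_R$ for $0\le t\le1$. It follows that $w$ is a weak solution in $Q_{R/2}$ and,
by integration along segments, that $\|w\|_{L^2(Q_{R/2})}\le|z|\,\|\nabla u\|_{L^2(Q_R)}$.
Since $R/4\ge6L$, Theorem \ref{thm-Ca} yields
$$
\|\nabla w\|_{R/4}\le\frac{C}{R}\|w\|_{R/2}\le\frac{C|z|}{R}\|\nabla u\|_R\le C_0\theta\|\nabla u\|_R .
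\qedhere
$$
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main-thm}]
Put
$$
\theta=\frac1{2C_0},\qquad N=4+24L,\qquad K=\max\big\{N^{d/2},\,2(2/\theta)^{d/2}\big\}.
$$
Fix $r\ge1$. We claim that for every $R\ge r$ and every weak solution $u$ in $Q_R$,
\begin{equation}\label{claim}
\|\nabla u\|_r\le K\|\nabla u\|_R .
\end{equation}
For $R\le Nr$ this is clear, since $\|\nabla u\|_r\le(R/r)^{d/2}\|\nabla u\|_R$.
Suppose that the claim holds for all $R\le4^nNr$, where $n\ge0$, and let $4^nNr<R\le4^{n+1}Nr$.
Then $R\ge24L$ and $r\le R/4\le4^nNr$. Take $w$ from Lemma \ref{lemma-shift} and apply the induction hypothesis to
$w$ in $Q_{R/4}$. This gives
$$
\begin{aligned}
\|\nabla u\|_r
&\le\|\nabla(u+w)\|_r+\|\nabla w\|_r\\
&\le(2/\theta)^{d/2}\|\nabla u\|_R+K\|\nabla w\|_{R/4}
\le\Big(\frac K2+\frac K2\Big)\|\nabla u\|_R ,
\end{aligned}
$$
and \eqref{claim} follows by induction on $n$.

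Now let $u$ and $R$ be as in the theorem, put $\rho=R-L\ge1$, and let $1\le r\le\rho$.
By \eqref{claim},
$$
\|\nabla u\|_r\le K\|\nabla u\|_\rho .
$$
We may also apply \eqref{claim} to $u-\phi$ for any $\phi\in\mathcal{R}$. Together with \eqref{Korn-2}, rescaled from
$Q_1$ to $Q_\rho$, this gives
$$
\|Du\|_r\le K\inf_{\phi\in\mathcal{R}}\|\nabla(u-\phi)\|_\rho\le C\|Du\|_\rho .
$$
Since $|Q_R\cap\omega|\le R^d\le(1+L)^d|Q_\rho|$, Lemma \ref{lemma-fill} bounds $\|\nabla u\|_\rho$ and $\|Du\|_\rho$
by the right-hand sides of \eqref{Lip} and \eqref{Lip-D}, respectively. The proof is complete.
\end{proof}

\begin{remark}\label{remark-general}
The proof of \eqref{claim} uses the equation only through linearity, invariance under restriction and lattice
translation, and \eqref{Ca-0}. It therefore applies to any uniformly elliptic system
$\operatorname{div}(A\nabla u)=0$ with bounded measurable periodic coefficients, symmetric or not, and gives the
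large-scale form of the interior Lipschitz estimate of \cite{AL} for such systems.
\end{remark}

\begin{remark}\label{remark-size}
The margin $L$ in Theorem \ref{main-thm} has to reflect the size of the inclusions.
Let $d=2$, $\delta=0$ and $A\xi=\xi^s$. Take as inclusions the lattice translates of an ellipse of horizontal width
greater than $3/2$, whose major axis has irrational slope; \eqref{dis} holds if the ellipse is thin enough.
For a suitable $R\ge4$, some inclusion $F_1$ meets both $Q_{R-3}$ and $\partial Q_R$.
Choose $g\in C_0^\infty(F_1;\R^2)$ that does not vanish identically on $\partial Q_R$.
Solve $\operatorname{div}(A\nabla u)=0$ in the convex set $U=F_1\cap Q_R$ with $u=g$ on $\partial U$, and put $u=0$ in
$Q_R\setminus U$. Then $\mathcal{L}_0(u)=0$ in $Q_R$ and $\nabla u=0$ in $Q_R\cap\omega$.
However, $u$ is real analytic and nonconstant in $U$, so $\nabla u\not\equiv0$ in $U\cap Q_{R-3}$.
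Thus \eqref{Lip} would be false for this $\omega$ with $3$ in place of $L$.
\end{remark}

\end{document}
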